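\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\oh}{\operatorname{oh}}
\newcommand{\ee}{\varepsilon}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\qx}{\mathsf{x}}
\newcommand{\qy}{\mathsf{y}}
\newcommand{\qa}{\mathsf{a}}
\newcommand{\qb}{\mathsf{b}}

\title[Unbounded Tsirelson Gaps for XOR Games]{Unbounded Tsirelson Gaps for Multiplayer XOR Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tensor product and commuting unitary correlation norms of two parties are equivalent up to a universal constant, and for two-player XOR games the two models give the same bias. We prove that with six or more players, the commuting bias of an XOR game can exceed its tensor product bias by an arbitrarily large factor. Equivalently, the minimal and maximal $C^*$-norms are inequivalent on the sixth tensor power of the span of the free unitary generators of $C^*(F_\infty)$. It also follows that no algorithm approximates the entangled bias of six-player XOR games within any constant factor.
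\end{abstract}

\maketitle

\section*{Introduction}

Connes' embedding problem can be phrased as a comparison of two cross norms. Harris and Paulsen \cite{HP} showed that it has a positive answer exactly when the norms $\|\cdot\|_{qa}$ and $\|\cdot\|_{qc}$ on $M_n\otimes M_n$ coincide for every $n$. The unit balls of these norms are the unitary correlations in the tensor product and commuting models, and the dual norms describe the biases of quantum XOR games \cite{RV,Harris}. The embedding problem has since been answered negatively by Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP}, and explicit counterexamples are now available \cite{ALT,GYZ}. Thus the two norms differ.

They do not differ by much. The operator space Grothendieck theorem keeps their ratio below a universal constant \cite{HM,RV}. For XOR games with classical questions, which are the real functionals of the diagonal entries, Tsirelson's theorem \cite{Tsirelson} says that the two models agree exactly. It is natural to ask whether they still agree, at least up to a constant factor, when there are more players; compare \cite[\S\S20--21]{Pisier} and \cite{PV}. Two related multilinear Grothendieck inequalities are known to fail. The tensor product bias of a three-player XOR game can be arbitrarily larger than the classical bias \cite{PWPVJ,BV}, and arbitrarily smaller than the symmetrized completely bounded norm \cite{BP}. Neither result separates the two quantum models. Undecidability is known for a ``tilted'' variant of two-player XOR games \cite{CCT}, but these are not XOR games. To our knowledge, an unbounded gap between the two models has not been established for XOR games with any fixed number of players.

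Our main result, Theorem \ref{main}, gives such a gap for every number of players $k\ge 6$. Corollary \ref{undecidable} shows that for these $k$ the tensor product bias cannot be computed within any constant factor. We do not settle the cases $k=3,4,5$. If quantum questions are allowed, then three parties suffice, for a much simpler reason (Proposition \ref{three}).

The proof starts from a two-player nonlocal game with commuting value $1$ and small tensor product value. To measure its winning probability by a multilinear form, one needs an environment that keeps an orthogonal record of which winning event occurred. A party with a quantum question can keep such a record, but a single player of an XOR game cannot. We therefore reward \emph{pairs} of players for converting a maximally entangled state into one of $K$ nearly orthogonal entangled states, in the spirit of \cite{BV}. Spectral estimates show that a pair either keeps a record, forwards or backwards in time, or belongs to a borderline class on which those estimates give exactly the honest value. The main new step is a monogamy theorem, which shows that the borderline class contributes nothing when three pairs share the same label.

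In Section \S1, we fix notation and state the results that we quote. Section \S2 introduces the multipartite norms. The monogamy theorem is proved in Section \S3, and Section \S4 contains the estimates for a pair of players. In Section \S5, we construct the games and prove the main theorem.

\section{Preliminaries}

Hilbert spaces are finite-dimensional, except when commuting strategies are discussed. For a finite family $x=(x_s)$ of operators, put
$$\row(x)=\Big\|\sum_s x_sx_s^*\Big\|,\quad \col(x)=\Big\|\sum_s x_s^*x_s\Big\|,\quad \oh(x)=\Big\|\sum_s x_s\otimes\overline{x_s}\Big\|,$$
where the bar denotes entrywise complex conjugation. We use two Cauchy--Schwarz inequalities. The first is elementary, and the second is due to Haagerup \cite[Lemma 2.4]{Haagerup}:
\begin{align}
\Big\|\sum_s x_s\otimes y_s\Big\|^2&\le \row(x)\col(y),\label{cs}\\
\Big\|\sum_s x_s\otimes y_s\Big\|^2&\le \oh(x)\oh(y).\label{hcs}
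\end{align}
In particular, $\oh(x)^2\le\row(x)\col(x)$.

Call a family $y$ \textbf{balanced} if $\row(y)\le1$ and $\col(y)\le 1$. The adjoint and the conjugate of a balanced family are balanced. If $(y_\beta)$ and $(z_\gamma)$ are balanced, then so are the doubly indexed families $(y_\beta\otimes z_\gamma)$ and, when defined, $(y_\beta z_\gamma)$. Moreover, every scalar matrix $\kappa$ satisfies
\begin{equation}\label{flat}
\Big\|\sum_{\beta,\gamma}\kappa_{\beta\gamma}\,y_\beta\otimes z_\gamma\Big\|\le\|\kappa\|,
\end{equation}
because the sum is the product of the row $(y_\beta\otimes1)$, the matrix $\kappa$, and the column $(1\otimes z_\gamma)$.

A \textbf{nonlocal game} $G$ consists of a probability distribution $\mu$ on a finite set of question pairs $(\qx,\qy)$, an answer set $\bZ_m$ with $m\ge2$, and a nonempty set $\cW$ of winning quadruples $g=(\qx,\qy,\qa,\qb)$. We write $\mu_g=\mu(\qx,\qy)$. The suprema of the winning probability over finite-dimensional tensor product strategies and over commuting strategies are denoted by $\omega_q(G)$ and $\omega_{qc}(G)$. In both models one may use either POVMs or projective measurements. Hence, if $A^\qx_\qa$ and $B^\qy_\qb$ are positive operators with $\sum_\qa A^\qx_\qa\le1$ and $\sum_\qb B^\qy_\qb\le1$, then
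\begin{equation}\label{povm}
\sum_{g\in\cW}\mu_g\,A^\qx_\qa\otimes B^\qy_\qb\le\omega_q(G).
\end{equation}

\begin{thm}\label{mip}
\emph{(Ji--Natarajan--Vidick--Wright--Yuen, \cite{MIP})}
There is a game $G$ with $\omega_q(G)\le\frac12$ and $\omega_{qc}(G)=1$. There is also an algorithm that assigns to each Turing machine a game $G$, with $\omega_q(G)=1$ if the machine halts and $\omega_q(G)\le\frac12$ otherwise.
\end{thm}

The \textbf{anchored} game $G_\perp$ is obtained by replacing each question, independently with probability $\frac12$, by a symbol $\perp$. The players win automatically if either of them receives $\perp$. Let $G_\perp^l$ be its $l$-fold parallel repetition. If $G$ has value $1$ in either model, then so does $G_\perp^l$.

\begin{thm}\label{anchor}
\emph{(Bavarian--Vidick--Yuen, \cite{BVY})}
There are universal constants $C,c>0$ such that $\omega_q(G)\le\frac12$ implies $\omega_q(G_\perp^l)\le C\exp(-cl/\log m)$ for all $l$.
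\end{thm}

For $u\in M_N$, let $v(u)=N^{-1/2}\sum_{a,c}u(a,c)\,e_a\otimes e_c$, and let $P$ be the projection onto $v(1)$. If $u$ is unitary, then $\overline u\otimes u$ fixes $v(1)$, so $w(u)=\overline u\otimes u-P$ is a contraction.

\begin{lem}\label{free}
For all $K\ge2$ and $d\ge1$, there are arbitrarily large $N$ and unitaries $u_1,\dots,u_K\in M_N$ with the following properties.
\begin{enumerate}
\item For all $x_1,\dots,x_K\in M_d$,
$$\Big\|\sum_sx_s\otimes w(u_s)\Big\|\le3\max\{\row(x),\col(x)\}^{1/2}.$$
\item The Gram matrix of $v(u_1),\dots,v(u_K)$ has spectrum in $[\frac12,2]$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the $u_s$ independently from Haar measure. For fixed $x$, the main theorem of Bordenave and Collins \cite{BC} says that the norm in (1) converges almost surely, as $N\to\infty$, to $\|\sum_sx_s\otimes\lambda_s\|$. Here the $\lambda_s$ are the generators of the free group in its regular representation. The limit is at most $2\max\{\row(x),\col(x)\}^{1/2}$ by \cite[Proposition 1.1]{HaPi}. The norm in (1) is Lipschitz in $x$, uniformly in $N$, so a finite net shows that (1) holds with probability tending to $1$. The same is true of (2), since $\bE|\operatorname{Tr}(u_s^*u_t)|^2=1$ for $s\ne t$.
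\end{proof}

\section{Multipartite Correlation Norms}

Let $Q_1,\dots,Q_k$ be finite sets, and let $M:Q_1\times\dots\times Q_k\to\bC$. Define
$$\|M\|_{\min}=\sup\Big\|\sum_qM(q)\,a^1_{q_1}\otimes\dots\otimes a^k_{q_k}\Big\|,$$
where the $a^i_{q_i}$ range over finite-dimensional unitaries. By convexity, contractions give the same supremum. Define $\|M\|_{\max}$ in the same way, using products $a^1_{q_1}\cdots a^k_{q_k}$ of unitaries on one Hilbert space of any dimension, where unitaries with different superscripts commute. If $(U_q)$ are the free unitary generators of $C^*(F_\infty)$, these are the minimal and maximal $C^*$-norms of $\sum_qM(q)\,U_{q_1}\otimes\dots\otimes U_{q_k}$.

A \textbf{$k$-player XOR game} is a real tensor $M$ with $\sum_q|M(q)|=1$. Its \textbf{tensor product bias} $\beta_{qa}(M)$ and its \textbf{commuting bias} $\beta_{qc}(M)$ are the suprema of the expectation of the operators above in a unit vector, with the $a^i_{q_i}$ now required to be self-adjoint unitaries.

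\begin{pro}\label{real}
For an XOR game $M$, we have $\beta_{qa}(M)=\|M\|_{\min}$ and $\beta_{qc}(M)=\|M\|_{\max}$. For every complex tensor $M$, there is a real tensor $M'$ of the same order such that $\|M\|\le\|M'\|\le2\|M\|$ in both norms.
\end{pro}

\begin{proof}
Each bias is clearly at most the corresponding norm. Conversely, give each player a private qubit and replace each unitary $a$ by $\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$. The new operator is self-adjoint and contains the old one as a corner. Its sign is reversed by negating the observables of one player. This proves the first assertion.

For the second, take two copies of each $Q_i$. Let $M'$ equal $\operatorname{Re}M$ when all questions lie in the first copies, $\operatorname{Im}M$ when all lie in the second copies, and $0$ otherwise. Both norms are invariant under complex conjugation, so $\|M'\|\le2\|M\|$. If the players use the same unitaries on both copies, except that the first player multiplies by $i$ on the second copy, they obtain the operator associated with $M$. Hence $\|M\|\le\|M'\|$.
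\end{proof}

The sets of \cite{HP} have $k$-partite versions. Let $B^k_{qc}(n)\subseteq M_n^{\otimes k}$ consist of the matrices $(\langle U^1_{i_1j_1}\cdots U^k_{i_kj_k}\psi,\psi\rangle)$, where $\psi$ is a unit vector and the $U^i$ are unitary $n\times n$ operator matrices whose entries $*$-commute for different $i$. Let $B^k_{qa}(n)$ be the closure of the subset coming from finite-dimensional tensor products. XOR games only involve the diagonal entries of the $U^i$. If one party may use a column instead, then an unbounded gap is easy to obtain, by the usual encoding of rank-one quantum games \cite{CJPP}.

\begin{pro}\label{three}
There is no constant $C$ such that $B^3_{qc}(n)\subseteq C\,B^3_{qa}(n)$ for all $n$.
\end{pro}

\begin{proof}
By Theorems \ref{mip} and \ref{anchor}, there is a game $G$ with a perfect commuting strategy $(P^\qx_\qa,Q^\qy_\qb)$ and with $\omega_q(G)$ as small as we like. For $n$ large, label diagonal entries of $U^1$ as $a_{\qx,t}$ with $t\in\bZ_m$, and put $\hat a^\qx_\qa=\bE_t\,e^{-2\pi i\qa t/m}a_{\qx,t}$. Define $\hat b^\qy_\qb$ from $U^2$ in the same way. Let $x_g=\sqrt{\mu_g}\,\hat a^\qx_\qa\hat b^\qy_\qb$. The expectation of $\sum_{g\in\cW}x_gU^3_{g1}$ is a linear functional of the correlation matrix.

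In the tensor product model, Parseval's identity and \eqref{povm} give $\row(x)\le\omega_q(G)$. By \eqref{cs}, the functional has modulus at most $\omega_q(G)^{1/2}$. In the commuting model, we can arrange that $\hat a^\qx_\qa=P^\qx_\qa$, $\hat b^\qy_\qb=Q^\qy_\qb$ and $U^3_{ij}=E_{ji}$. The operator then has norm $\row(x)^{1/2}=1$, so its numerical radius is at least $\frac12$.
\end{proof}

The rest of the paper replaces the column $(U^3_{g1})$ by players with classical questions.

\section{A Monogamy Theorem}

Call positive contractions $\alpha_1,\dots,\alpha_K$ \textbf{$\Lambda$-diffuse} if
$$\Big\|\sum_{s\in S}\alpha_s\Big\|\le\Lambda\sqrt{|S|}\qquad\text{for all }S\subseteq\{1,\dots,K\}.$$
For two such families, $\sum_s\alpha_s\otimes\beta_s$ can have norm of order $\sqrt K$. For example, take suitable random rank-one projections on $\bC^{\sqrt K}$ and their conjugates. The next theorem says that three families cannot do this.

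\begin{thm}\label{monogamy}
For $\Lambda\ge1$ and $0<\eta\le1/e$, there is an explicit number $K_0(\Lambda,\eta)$ with the following property. If $K\ge K_0(\Lambda,\eta)$ and $(\alpha_s)$, $(\beta_s)$, $(\gamma_s)$ are $\Lambda$-diffuse families of size $K$, then
$$\Big\|\sum_s\alpha_s\otimes\beta_s\otimes\gamma_s\Big\|\le\eta\sqrt K.$$
\end{thm}

We will pass from three parties to many, and then let disjoint groups of parties sample labels that one further party is likely to accept. Sampling from many parties is familiar from de Finetti arguments such as \cite{BH}. The measurement we use is the integral form of the pretty good measurement \cite{BT}.

\begin{proof}
Replace all three families by the direct sum of the three families and their conjugates. We then have a single $\Lambda$-diffuse family $\alpha$ on a space $H$, unitarily equivalent to $\overline\alpha$. Put
$$\ell=\Lambda\sqrt K,\qquad V_j=\Big\|\sum_s\alpha_s^{\otimes j}\Big\|,\qquad\rho=2\log(\Lambda/\eta)\ge2.$$
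Then $\ell\ge V_1\ge V_2\ge\cdots$. We assume that $V_3>\eta\sqrt K$, and we bound $K$.

\emph{Step 1: choosing the number of parties.} Since $\oh(\alpha^{\otimes j})=V_{2j}$, inequality \eqref{hcs} gives $V_{i+j}^2\le V_{2i}V_{2j}$. In particular, $V_4\ge V_3^2/V_2\ge\ell e^{-\rho}$. The function $f(j)=\log(\ell/V_{2j})$, $j\ge1$, is therefore nonnegative, nondecreasing and concave, with $f(2)\le\rho$. Its increments are at most $\rho$, and $f(j)\le\rho j$.

Let $\nu=\lceil16\Lambda^2e^{14\rho}\rceil$. The numbers $f(h)/h$, for $h=2^{i+3}\nu$ and $0\le i\le\nu$, lie in $[0,\rho]$. Hence there is such an $h$, with $i<\nu$, for which
$$\frac{f(h)}h-\frac{f(2h)}{2h}\le\frac\rho\nu.$$
Put $L=2h$ and $j=L/\nu$, so that $j$ is an integer with $16\le j\le2^{\nu+3}$. Then $2f(h)-f(2h)\le\rho j$ and $f(2h)-f(2h-j)\le\rho j$. Adding these gives
\begin{equation}\label{scale}
\ell\,V_{2(L-j)}\le e^{2\rho j}\,V_L^2.
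\end{equation}
On $H^{\otimes L}$, let $\alpha^{(i)}_s$ act on the $i$-th factor, and put
$$\Pi_{s,i}=\alpha_s^{(1)}\cdots\alpha_s^{(i)},\qquad X_i=\sum_s\Pi_{s,i}.$$
Thus $X_1\ge X_2\ge\dots\ge X_L$. Let $\varphi$ be the normalized trace on the top eigenspace of $X_L$, viewed as a state on the operators on $H^{\otimes L}$. It is invariant under permutations of the factors.

\emph{Step 2: $X_j$ is rarely small.} Let $E$ be the spectral projection of $X_j$ for $[0,\ell e^{-4\rho j}]$. It acts on the first $j$ factors. The operators $E\Pi_{s,j}E$ are positive contractions, so the $\oh$ of this family is at most $\|EX_jE\|\le\ell e^{-4\rho j}$. If $\xi$ is a unit top eigenvector of $X_L$, then $V_L\,\xi\xi^*\le X_L$. By \eqref{hcs} and \eqref{scale},
$$V_L\|E\xi\|^2\le\|EX_LE\|\le\big(\ell e^{-4\rho j}\,V_{2(L-j)}\big)^{1/2}\le e^{-\rho j}V_L.$$
Hence $\varphi(E)\le e^{-\rho j}$. Put $\theta=\ell e^{-5\rho j}$. Then $\theta(X_j+\theta)^{-1}\le E+e^{-\rho j}$. Since inversion reverses the operator order,
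\begin{equation}\label{small}
\varphi\big(\theta(X_i+\theta)^{-1}\big)\le2e^{-\rho j}\qquad\text{for }1\le i\le j.
\end{equation}

\emph{Step 3: a measurement whose outcome is accepted.} Put $\psi(i)=\varphi(\log(X_i+\theta))$. Then
$$\psi(1)-\psi(j)\le\log(1+e^{5\rho j})\le7\rho(j-1),$$
so there is $1\le i<j$ with $\psi(i+1)-\psi(i)\ge-7\rho$. Let $A=X_i+\theta$ and $B=X_{i+1}+\theta$. The derivative of the logarithm at $A$ is the positive map
$$\cD(x)=\int_0^\infty(A+t)^{-1}x(A+t)^{-1}\,dt,$$
which satisfies $\cD(A)=1$ and $\cD(1)=A^{-1}$. Operator concavity of the logarithm gives $\log(\kappa B)\le\log A+\kappa\cD(B)-1$ for every $\kappa>0$. Applying $\varphi$ with $\kappa=1/\varphi(\cD(B))$, we find that
$$\varphi(\cD(B))\ge e^{\psi(i+1)-\psi(i)}\ge e^{-7\rho}.$$
The operators $p_s=\cD(\Pi_{s,i})$ act on the first $i$ factors. They satisfy $0\le p_s\le A^{-1}\le1/\theta$ and $\sum_sp_s\le1$. Also, $\cD(B)=\sum_sp_s\alpha_s^{(i+1)}+\theta A^{-1}$. By \eqref{small},
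\begin{equation}\label{accept}
\varphi\Big(\sum_sp_s\alpha_s^{(i+1)}\Big)\ge e^{-7\rho}-2e^{-16\rho}\ge\tfrac12e^{-7\rho}.
\end{equation}

\emph{Step 4: many samples.} Since $\nu i<L$, we can choose $\nu$ disjoint blocks of $i$ factors, none containing the last factor. Let $p^1,\dots,p^\nu$ be the copies of $p$ on these blocks. Complete each to a POVM by an extra outcome $0$, and put $\alpha_0=0$. By \eqref{accept} and permutation invariance,
$$\frac\nu2e^{-7\rho}\le\sum_{s_1,\dots,s_\nu}\varphi\Big(p^1_{s_1}\cdots p^\nu_{s_\nu}\big(\alpha^{(L)}_{s_1}+\dots+\alpha^{(L)}_{s_\nu}\big)\Big).$$
If the nonzero labels among $s_1,\dots,s_\nu$ are distinct, then the inner sum has norm at most $\Lambda\sqrt\nu\le\frac\nu4e^{-7\rho}$. Otherwise it has norm at most $\nu$. Two given blocks produce the same nonzero label with probability at most $1/\theta$, because $p_s\le1/\theta$. Hence $\frac\nu4e^{-7\rho}\le\nu^3/\theta$, and so
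$$\sqrt K\le\ell=\theta e^{5\rho j}\le4\nu^2\exp\big(7\rho+5\rho\,2^{\nu+3}\big).$$
Any $K_0$ exceeding the square of the right-hand side has the required property.
\end{proof}

\section{Estimates for a Pair of Players}

Fix $K\ge2$. Apply Lemma \ref{free} three times, with $d=1$, then $d=N_3^2$, and then $d=N_2^2$. We obtain three \textbf{systems} $(u_s^i)_{s\le K}\subseteq M_{N_i}$, $i=3,2,1$, with $N_1\ge N_2\ge N_3\ge K$. Writing $w_s^i=w(u_s^i)$, we have
\begin{equation}\label{kesten}
\Big\|\sum_{s\in S}w^i_s\Big\|\le3\sqrt{|S|},\qquad\Big\|\sum_{s\in S}w^i_s\otimes w_s^{i'}\Big\|\le3\sqrt{|S|}
\end{equation}
for all $S\subseteq\{1,\dots,K\}$ and all $i\ne i'$.

Consider one system $(u_s)\subseteq M_N$. Let $Y=(y_{ab})$ and $Z=(z_{cb})$ be $N\times N$ operator matrices whose entries form balanced families. Define
\begin{gather*}
D_{ac}=\sum_by_{ab}\otimes z_{cb},\qquad T_s=T_s(Y,Z)=\sum_{a,c}u_s(a,c)D_{ac},\\
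F=\frac1N\sum_{a,c}D_{ac}^*D_{ac},\qquad F'=\frac1N\sum_{a,c}D_{ac}D_{ac}^*.
\end{gather*}
We write $Y^t=(y_{ba})_{a,b}$. Replacing $(u_s,y_{ab},z_{cb})$ by $(\overline{u_s},y_{ab}^*,z_{cb}^*)$ replaces $T_s$ by $T_s^*$, exchanges $F$ with $F'$, and exchanges $\|Y\|$ with $\|Y^t\|$. Conjugating all three systems preserves \eqref{kesten} and Lemma \ref{free}(2). Each estimate below therefore has an \textbf{adjoint version}.

\begin{lem}\label{pair}
The following hold for every $S\subseteq\{1,\dots,K\}$.
\begin{enumerate}
\item $\|T_s\|\le1$ and $F\le(\sum y_{ab}^*y_{ab})\otimes(\sum z_{cb}^*z_{cb})\le1$.
\item $F\le\|Y\|^2/N$ and $\col(T)\le2N\|Y\|^2$.
\item $T_s^*T_s=F+R_s$, where $\|\sum_{s\in S}R_s\|\le3\sqrt{|S|}$. If $\widetilde R_s$ is built in the same way from a different system, then $\|\sum_{s\in S}R_s\otimes\widetilde R_s\|\le3\sqrt{|S|}$.
\item $\|\sum_{s\in S}T_s\otimes\overline{T_s}\|\le4\sqrt{|S|}$.
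\end{enumerate}
\end{lem}

\begin{proof}
(1) The first bound is \eqref{flat} with $\kappa=u_s\otimes1$. The second follows from $D_{ac}^*D_{ac}\le N\sum_by_{ab}^*y_{ab}\otimes z_{cb}^*z_{cb}$.

(2) For a unit vector $\xi$ and a fixed $c$, the matrix $Y$ maps the column $((1\otimes z_{cb})\xi)_b$ to $(D_{ac}\xi)_a$. Hence $\sum_{a,c}\|D_{ac}\xi\|^2\le\|Y\|^2$, which is the first bound. By Lemma \ref{free}(2), the $K\times N^2$ matrix $(u_s(a,c))$ has norm at most $\sqrt{2N}$. This gives the second bound.

(3) For $\kappa\in M_N\otimes M_N$, put
\begin{align*}
\Theta(\kappa)&=\sum\kappa_{(a',a),(c',c)}\,D_{a'c'}^*D_{ac}\\
&=\sum\kappa_{(a',a),(c',c)}\sum_{b',b}(y_{a'b'}^*y_{ab})\otimes(z_{c'b'}^*z_{cb}).
\end{align*}
The families in parentheses are balanced, so $\|\Theta(\kappa)\|\le\|\kappa\|$ by \eqref{flat}. Applying \eqref{flat} to tensor products of such families shows that $\Theta\otimes\widetilde\Theta$ is also a contraction. Now $\Theta(\overline{u_s}\otimes u_s)=T_s^*T_s$ and $\Theta(P)=F$. Thus $R_s=\Theta(w(u_s))$, and \eqref{kesten} applies.

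(4) Argue as in (3), with the families $y\otimes\overline y$ and $z\otimes\overline z$ and the decomposition $u_s\otimes\overline{u_s}=P+\overline{w(u_s)}$. The second summands contribute at most $3\sqrt{|S|}$. Each copy of $P$ contributes $N^{-1}\sum_{a,c}D_{ac}\otimes\overline{D_{ac}}$. After reordering the tensor factors, this equals
$$\frac1N\sum_{a,b,c,b'}(y_{ab}\otimes\overline{z_{cb'}})\otimes(z_{cb}\otimes\overline{y_{ab'}}),$$
which has norm at most $1/N$ by \eqref{flat}, with $\kappa$ the identity. Finally, $|S|/N\le1$.
\end{proof}

The next lemma lets us trade the estimates for $T$ against those for $T^*$. Note that $\|Y^*Y\|\le N$, since this matrix is positive and its diagonal entries are contractions.

\begin{lem}\label{cut}
For an interval $I=(p,q]$ with $p\ge0$, let $Y_I=Y\,1_I(Y^*Y)$. The entries of $Y_I$ form a balanced family, and the operators built from $(Y_I,Z)$ satisfy
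$$F\le\frac qN,\qquad\col(T)\le2Nq,\qquad F'\le\frac1{Np},\qquad\row(T)\le\frac{2N}p.$$
\end{lem}

\begin{proof}
Write $\operatorname{Tr}_N$ for the sum of the diagonal entries. The entries of $Y$ are balanced exactly when $\operatorname{Tr}_N(Y^*Y)\le1$ and $\operatorname{Tr}_N(YY^*)\le1$. These inequalities pass to $Y_I$, because $Y_I^*Y_I\le Y^*Y$ and $Y_IY_I^*\le YY^*$. Clearly $\|Y_I\|^2\le q$. By Lemma \ref{pair}(2) and its adjoint version, it remains to prove that $\|Y_I^t\|\le p^{-1/2}$ when $p>0$.

By polar decomposition, $Y_I=\sigma\tau$ with
$$\sigma\sigma^*=|Y_I^*|\le p^{-1/2}YY^*,\qquad\tau^*\tau=|Y_I|\le p^{-1/2}Y^*Y.$$
For unit vectors $\xi=(\xi_b)$ and $\zeta=(\zeta_a)$, the Cauchy--Schwarz inequality gives
\begin{align*}
|\langle Y_I^t\xi,\zeta\rangle|&=\Big|\sum_{a,b,e}\langle\tau_{ea}\xi_b,\sigma_{be}^*\zeta_a\rangle\Big|\\
&\le\|\operatorname{Tr}_N(\tau^*\tau)\|^{1/2}\,\|\operatorname{Tr}_N(\sigma\sigma^*)\|^{1/2}\le p^{-1/2}.\qedhere
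\end{align*}
\end{proof}

\section{Separating the Multipartite Norms}

Let $G$ be a nonlocal game, put $n=|\cW|$, and let $K\ge2$ be a multiple of $n$. Split $\{1,\dots,K\}$ into sets $S_g$, $g\in\cW$, each of size $K/n$. Choose three systems as in Section \S4. We now define a tensor $M_{G,K}$ of order six.

For $\tau=(\tau_1,\tau_2)\in\bZ_N^2$, let $W_\tau\in M_N$ be the Weyl unitary
$$W_\tau(a,b)=\delta_{a,b+\tau_1}e^{2\pi ib\tau_2/N}.$$
The $N^2$ functions $\tau\mapsto\sqrt N\,W_\tau(a,b)$ form an orthonormal basis for the uniform probability measure on $\bZ_N^2$.

Players $1$ and $2$ have question set $\bZ_{N_1}^2$, and players $3$ and $4$ have question set $\bZ_{N_2}^2$. From the unitaries $(a_\tau)$ of one of these players, form the matrix with entries
$$y_{ab}=\sqrt N\;\bE_\tau\,\overline{W_\tau(a,b)}\,a_\tau,$$
where $N$ is $N_1$ or $N_2$ accordingly. This gives matrices $Y^1,Z^1$ for players $1,2$ and $Y^2,Z^2$ for players $3,4$. Their entries are balanced by Parseval's identity.

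Player $5$ has questions $(\qx,t,\tau)$, where $\qx$ is a first-player question of $G$, $t\in\bZ_m$ and $\tau\in\bZ_{N_3}^2$. From this player's unitaries, form the matrices $Y^{\qx,\qa}$ with entries
$$y^{\qx,\qa}_{ab}=\sqrt{N_3}\;\bE_{t,\tau}\,e^{-2\pi i\qa t/m}\,\overline{W_\tau(a,b)}\,a_{\qx,t,\tau}.$$
For each $\qx$, the family $(y^{\qx,\qa}_{ab})_{\qa,a,b}$ is balanced. Player $6$ gives matrices $Z^{\qy,\qb}$ in the same way, using the second-player questions of $G$.

Write $T^i_s$ for the operators of Section \S4 built with the $i$-th system. For $s\in S_g$ with $g=(\qx,\qy,\qa,\qb)$, put
$$C_s=\sqrt{n\mu_g}\;T^3_s(Y^{\qx,\qa},Z^{\qy,\qb}).$$
The operator
\begin{equation}\label{bell}
\sum_{s=1}^KT^1_s(Y^1,Z^1)\otimes T^2_s(Y^2,Z^2)\otimes C_s
\end{equation}
is linear in the unitaries of each of the six players. Let $M_{G,K}$ be its tensor of coefficients.

\begin{pro}\label{lower}
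We have $\|M_{G,K}\|_{\max}^2\ge\frac K2\,\omega_{qc}(G)$ and $\|M_{G,K}\|_{\min}^2\ge\frac K2\,\omega_q(G)$.
\end{pro}

\begin{proof}
Let $(P^\qx_\qa,Q^\qy_\qb,\xi)$ be a projective strategy for $G$, in either model, with winning probability $\omega$. Each of the first four players uses $a_\tau=W_\tau$ on a private copy of $\bC^N$, so that $y_{ab}=E_{ab}/\sqrt N$. A direct computation gives $T_s\,v(1)=v(u_s)$. Player $5$ uses $W_\tau\otimes\sum_\qa e^{2\pi i\qa t/m}P^\qx_\qa$, so that $y^{\qx,\qa}_{ab}=E_{ab}\otimes P^\qx_\qa/\sqrt{N_3}$. Player $6$ does the same with $Q^\qy_\qb$.

The resulting operator maps $v(1)\otimes v(1)\otimes v(1)\otimes\xi$ to
$$\sum_{g\in\cW}\sum_{s\in S_g}v(u^1_s)\otimes v(u^2_s)\otimes v(u^3_s)\otimes\sqrt{n\mu_g}\,P^\qx_\qa Q^\qy_\qb\xi.$$
By Lemma \ref{free}(2) for the first system, the squared norm of this vector is at least $\frac12\sum_gK\mu_g\|P^\qx_\qa Q^\qy_\qb\xi\|^2=\frac K2\,\omega$.
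\end{proof}

\begin{thm}\label{upper}
Suppose that $\omega_q(G)\le\ee\le1$. If $K$ exceeds an explicit bound depending only on $n$ and $\ee$, then
$$\|M_{G,K}\|_{\min}\le300\,\sqrt{\ee K}\,\log_2(2n/\ee).$$
\end{thm}

\begin{proof}
Fix finite-dimensional unitaries for the six players. We estimate the norm of \eqref{bell}.

\emph{Step 1: the third pair.} Since $\sum_g\mu_g\le n$, Lemma \ref{pair}(4) gives
\begin{equation}\label{ohC}
\oh(C)\le\sum_gn\mu_g\cdot4\sqrt{K/n}\le4n^2\sqrt K.
\end{equation}
For $s\in S_g$, write $C_s^*C_s=n\mu_g(F_g+R_s)$ as in Lemma \ref{pair}(3). By Lemma \ref{pair}(1) and \eqref{povm}, we have $\sum_g\mu_gF_g\le\ee$.

Now let $(B_s)$ be any family built from balanced matrices with the first or second system. Write $B_s^*B_s=F_B+R^B_s$, and suppose that $F_B\le\delta$. Expand $\sum_{s\in S_g}(F_B+R^B_s)\otimes(F_g+R_s)$. The main term is $\frac Kn\,F_B\otimes F_g$. By Lemma \ref{pair}(1) and (3), each of the other three terms has norm at most $3\sqrt{K/n}$. Summing over $g$ with weights $n\mu_g$ gives
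\begin{equation}\label{colBC}
\col\big((B_s\otimes C_s)_s\big)\le\delta\ee K+9n^2\sqrt K.
\end{equation}
The adjoint version of \eqref{colBC} holds for the same reasons.

\emph{Step 2: cutting the first two pairs.} Put
$$j_0=\big\lceil4\log_2(n/\sqrt\ee)\big\rceil,\qquad J=\big\lfloor\log_2\sqrt K\big\rfloor-j_0.$$
We take $K$ so large that $J>j_0$ and $18n^22^{j_0}\le5\ee\sqrt K$. For $N=N_1$ and for $N=N_2$, partition $(0,N]$ into the intervals
\begin{align*}
I_j^+&=(2^{-j}N,\,2^{1-j}N]&&(1\le j\le J),\\
I_j^-&=(2^{j-1}/N,\,2^j/N]&&(2\le j\le J),
\end{align*}
together with $I_1^-=(0,2/N]$ and $I^0=(2^J/N,\,2^{-J}N]$. Cut $Y^1$ and $Y^2$ accordingly, as in Lemma \ref{cut}.

Remove the intervals in the order $I_1^+,\dots,I_J^+,I_1^-,\dots,I_J^-$. What remains after each removal is again an interval. If removing $I$ from $\Omega$ leaves $\Omega'$, then
$$\Omega\times\Omega=(I\times\Omega)\sqcup(\Omega'\times I)\sqcup(\Omega'\times\Omega'),$$
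where the first coordinate refers to $Y^1$ and the second to $Y^2$. By linearity, \eqref{bell} is the sum of a \textbf{middle term}, coming from $I^0\times I^0$, and of four \textbf{terms of level $j$} for each $1\le j\le J$.

Up to the order of the factors, each term has the form $\sum_sA_s\otimes B_s\otimes C_s$, where $A$ and $B$ are built with the first two systems in some order. In a term of level $j$, let $A$ be the family cut to the interval $I_j^\pm$. For $I_j^+$, Lemma \ref{cut} gives
\begin{equation}\label{level}
\row(A)\le2^{j+1},\qquad F_A\le2^{1-j},\qquad F_B\le2^{1-j}.
\end{equation}
For $I_j^-$ it gives the adjoint version of \eqref{level}, where for $j=1$ we use the bound $F'\le1$. It therefore suffices to estimate the norm $V$ of a term satisfying \eqref{level}.

\emph{Step 3: levels $j\le j_0$.} By \eqref{cs} and \eqref{colBC},
$$V^2\le2^{j+1}\big(2^{1-j}\ee K+9n^2\sqrt K\big)\le9\ee K.$$
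These terms contribute at most $12j_0\sqrt{\ee K}$ in total.

\emph{Step 4: levels $j>j_0$.} Write $A\otimes B$ for the family $(A_s\otimes B_s)_s$. Since $\|B_s\|\le1$, we have $\row(A\otimes B)\le2^{j+1}$. Expanding as in Step 1 gives $\col(A\otimes B)\le4^{1-j}K+9\sqrt K$. By \eqref{hcs} and \eqref{ohC},
$$V^2\le\oh(C)\oh(A\otimes B)\le4n^2\sqrt K\,\big(8\cdot2^{-j}K+18\cdot2^j\sqrt K\big)^{1/2}.$$
Hence
$$V\le5n\sqrt K\,\Big(2^{-j/4}+\big(2^j/\sqrt K\big)^{1/4}\Big).$$
Since $2^J\le2^{-j_0}\sqrt K$, the sum of the bracket over $j_0<j\le J$ is at most $12\cdot2^{-j_0/4}\le12\sqrt\ee/n$. These terms contribute at most $240\sqrt{\ee K}$ in total.

\emph{Step 5: the middle term.} Here Lemma \ref{cut} gives
$$F_A,\ F_A',\ F_B,\ F_B'\le2^{-J}\le2^{j_0+1}/\sqrt K.$$
By Lemma \ref{pair}(1) and (3), the families $(A_s^*A_s)$, $(A_sA_s^*)$ and $(B_s^*B_s)$ are $\Lambda$-diffuse with $\Lambda=2^{j_0+1}+3$. Let $\eta=\ee^2/(16n^4\Lambda)$, and take $K\ge K_0(\Lambda,\eta)$. By \eqref{cs} and Theorem \ref{monogamy},
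\begin{align*}
\oh(A\otimes B)^2&=\Big\|\sum_sA_s\otimes\big(B_s\otimes\overline{A_s}\otimes\overline{B_s}\big)\Big\|^2\\
&\le\row(A)\,\Big\|\sum_sB_s^*B_s\otimes\overline{A_s^*A_s}\otimes\overline{B_s^*B_s}\Big\|\le\Lambda\eta K.
\end{align*}
By \eqref{hcs} and \eqref{ohC}, the squared norm of the middle term is at most $4n^2\sqrt{\Lambda\eta}\,K=\ee K$.

Altogether, \eqref{bell} has norm at most $(12j_0+241)\sqrt{\ee K}$. Since $j_0\le4\log_2(2n/\ee)$ and $\log_2(2n/\ee)\ge1$, the theorem follows.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $k\ge6$. For every $D>0$, there is a $k$-player XOR game $M$ such that
$$\beta_{qc}(M)>D\,\beta_{qa}(M).$$
In particular, if $E$ is the linear span of the free unitary generators of $C^*(F_\infty)$, then the minimal and maximal $C^*$-norms are not equivalent on $E^{\otimes k}$.
\end{thm}

\begin{proof}
Extra players with a single question change neither norm, so we may assume that $k=6$. Let $G$ be the first game in Theorem \ref{mip}. The game $G_\perp^l$ has commuting value $1$. Its number $n_l$ of winning quadruples is at most exponential in $l$. By Theorem \ref{anchor}, its tensor product value is at most $\ee_l=Ce^{-cl/\log m}$. Thus
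\begin{equation}\label{limit}
\sqrt{\ee_l}\,\log_2(2n_l/\ee_l)\longrightarrow0\qquad\text{as }l\to\infty.
\end{equation}
For $l$ large and a sufficiently large multiple $K$ of $n_l$, Proposition \ref{lower} and Theorem \ref{upper} show that the tensor $M=M_{G_\perp^l,K}$ satisfies
$$\frac{\|M\|_{\max}}{\|M\|_{\min}}\ge\frac1{300\sqrt{2\ee_l}\,\log_2(2n_l/\ee_l)}.$$
This tends to infinity with $l$. By Proposition \ref{real}, passing to a real tensor and normalizing gives an XOR game whose ratio of biases is at least half as large.
\end{proof}

The bias of a two-player XOR game is the value of a semidefinite program, by Tsirelson's theorem. With six players, even its order of magnitude cannot be computed.

\begin{cor}\label{undecidable}
Let $k\ge6$ and $D\ge1$. No algorithm, given a $k$-player XOR game $M$ with rational coefficients, always outputs a number between $\beta_{qa}(M)/D$ and $D\,\beta_{qa}(M)$.
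\end{cor}

\begin{proof}
Again we may assume that $k=6$. Given a Turing machine, compute the game $G$ from the second part of Theorem \ref{mip}. By \eqref{limit}, we can compute $l$ and a rational $\ee\in[\ee_l,1]$ such that
$$600\sqrt\ee\,\log_2(2n_l/\ee)\le\frac1{8D^2}.$$
Compute a multiple $K$ of $n_l$ that is large enough for Theorem \ref{upper}.

The proof of Lemma \ref{free} gives its two conditions with room to spare. They are therefore satisfied by some unitaries with entries in $\mathbb{Q}(i)$, and they can be checked by Tarski's decision procedure. Hence we can find the three systems by search, and compute the real tensor $M'$ associated with $M_{G_\perp^l,K}$ by Proposition \ref{real}.

If the machine halts, then $\|M'\|_{\min}\ge\sqrt{K/2}$ by Proposition \ref{lower}. Otherwise, $\|M'\|_{\min}\le\sqrt K/(8D^2)$ by Theorem \ref{upper}. Approximate $M'$ by a rational tensor within $\sqrt K/(8D^2)$ in the $\ell^1$-norm. The two bounds become $\sqrt K/2$ and $\sqrt K/(4D^2)$. After normalizing by a known factor, an algorithm as in the statement would distinguish these cases and so decide the halting problem.
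\end{proof}

\end{document}
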